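\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Hy{{\mathbb H}}
\def\Ok{{\mathcal O}}
\def\J{{\mathcal J}}
\def\I{{\mathcal I}}
\def\Y{{\mathcal Y}}
\def\aaa{{\mathfrak a}}
\def\bb{{\mathfrak b}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\dbar{\bar\partial}
\def\reg{\operatorname{reg}}
\def\ord{\operatorname{ord}}
\def\dist{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Optimal bounds in the Brian\c con-Skoda-Huneke theorem]{Optimal degree bounds in the global Brian\c con-Skoda-Huneke theorem}
\author{Claude}
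\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on every reduced affine variety of pure dimension the Brian\c con-Skoda-Huneke division problem can be solved with a loss of degree given by the B\'ezout number, which is optimal. This removes the factor that depends on the singularities from the worst case of a theorem of Andersson and Wulcan. We also show that the factor cannot be removed from their estimate in terms of distinguished varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\C^N$ be a reduced algebraic set of pure dimension $n\ge1$ with projective closure $X$, let $F_1,\dots,F_m$ be polynomials of degree at most $d\ge1$, and put $\mu=\min(m,n)$. We ask what degrees are needed to solve
\begin{equation}\label{div}
F_1Q_1+\cdots+F_mQ_m=\Phi\quad\text{on }V
\end{equation}
for a given polynomial $\Phi$. If one only knows that \eqref{div} is solvable, they may be doubly exponential in $n$, \cite{MM}. For $\Phi=1$ they are governed by the B\'ezout number. Extending Koll\'ar's theorem, \cite{Ko1}, Jelonek, \cite{Je}, proved that $\deg(F_jQ_j)\le d^m\deg X$ suffices if $m\le n$, and $2d^n\deg X$ if $m>n$. Li, Meng, Su and Zhu, \cite{LMSZ}, recently found the sharp bound for all $m$ when $X$ is arithmetically Cohen-Macaulay.

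Between these two cases lies the situation where $|\Phi|$ is bounded by a fixed power of $|F|$, so that \eqref{div} is solvable by the theorems of Brian\c con-Skoda and Huneke, \cite{BS,Hu}. For $V=\C^n$, Hickel, \cite{Hi}, showed that the \emph{excess} $\max_j\deg(F_jQ_j)-\deg\Phi$ is then at most of the order $\mu d^\mu$; see also Ein and Lazarsfeld, \cite{EL}. Earlier, Amoroso, \cite{Am}, had obtained the excess $d^\mu+O(d)$ on $\C^n$ when $\Phi$ is a suitable power of an element in the integral closure of $(F_j)$.

For general $V$ the result is due to Andersson and Wulcan, \cite[Theorem~A]{AW2}; see \cite{An} for a non-reduced version. They proved that there is a number $\mu_0$ such that if
\begin{equation}\label{hyp}
|\Phi|\le C|F|^{\mu+\mu_0}\quad\text{locally on }V,
\end{equation}
then \eqref{div} has a solution with
\begin{equation}\label{aw}
\deg(F_jQ_j)\le\max\big(\deg\Phi+(\mu+\mu_0)d^{c_\infty}\deg X,\ (d-1)\min(m,n+1)+\reg X\big).
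\end{equation}
Here $\reg X$ is the Castelnuovo-Mumford regularity, and $c_\infty\le\mu$ is the largest codimension of a distinguished variety (see below) contained in $X_\infty=X\setminus V$. As they observe, $\mu_0$ can be arbitrarily large, and the factor $\mu+\mu_0$ prevents \eqref{aw} from containing Jelonek's bound. Our main result has no such factor, and it assumes nothing about the singularities or the depth of $X$.

\begin{thmA}
Let $V\subset\C^N$ be reduced of pure dimension $n$. There is a number $\mu_0$ such that, for all $m$ and $d$, all $F_1,\dots,F_m$ of degree at most $d$, and all $\Phi$ satisfying \eqref{hyp}, the following holds.

\smallskip\noindent
(i) If $m\le n$, then \eqref{div} has a solution with
\[
\deg(F_jQ_j)\le\deg\Phi+d^m\deg X.
\]

\noindent
(ii) If $m>n$, then \eqref{div} has a solution with
\[
\deg(F_jQ_j)\le\max\big(\deg\Phi+d^n\deg X,\ (d-1)(n+1)+\reg X\big).
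\]
\end{thmA}

Notice that the regularity does not occur in (i), which for $\Phi=1$ is exactly Jelonek's theorem.

\begin{ex}
The bound in (i) is attained for all values of $m\le n$, $d$, $D=\deg X$ and $s=\deg\Phi$, by the usual example of Masser and Philippon, cf.\ \cite{Ko1,Je}. Let $V=\{x_mx_{m+1}^{D-1}=1\}\subset\C^{n+1}$, $\Phi=x_{m+1}^s$, $F_1=x_1^d$, and $F_i=x_{i-1}x_{m+1}^{d-1}-x_i^d$ for $2\le i\le m$. The $F_i$ have no common zero on $V$, so \eqref{hyp} holds for every $\mu_0$. On the curve $x_{m+1}=1/t$, $x_i=t^{Dd^{m-i}-1}$ for $i\le m$, with the other coordinates zero, \eqref{div} gives $Q_1=t^{-(s+Dd^m-d)}$. Hence $\deg(F_1Q_1)\ge s+Dd^m$.

Repeating one of the $F_i$ shows that the first entry in (ii) is optimal too. The second entry is needed already for two general polynomials on $\C$.
\end{ex}

The excess is in fact controlled by the part of the B\'ezout number that is located at infinity. Let $f_j$ be the $d$-homogenizations of $F_j$, and discard the components of $X$ on which all $f_j$ vanish identically. Let $\nu\colon X_+\to X$ be the normalized blow-up of the sheaf $\J_f$ generated by the $f_j$, with exceptional divisor $W=\sum r_jW_j$. The images $Z_j=\nu(W_j)$ are the \emph{distinguished varieties}. Let $H$ be the pullback of the hyperplane class, let $L=dH-W$, and put
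\begin{equation}\label{ek}
e_k=\sum_{Z_j\subset X_\infty}r_j\,H^{n-k}\cdot L^{k-1}\cdot W_j,\qquad 1\le k\le n.
\end{equation}
These are nonnegative integers, and $\sum_{k\le\mu}d^{\mu-k}e_k\le d^\mu\deg X$, see Lemma~\ref{numbers}.

\begin{thmB}
In Theorem~A one can replace $d^m\deg X$ by $e_1+\cdots+e_m$ in (i), and $d^n\deg X$ by $\sum_{k=1}^n(n+1-k)e_k$ in (ii).
\end{thmB}

In particular, if $m\le n$ and no distinguished variety lies in $X_\infty$, then there is no excess at all.

In view of \eqref{aw} one might hope that $d^\mu$ could be replaced by $d^{c_\infty}$ in Theorem~A. This is false, even if we allow a factor that depends on $m$ and $n$.

\begin{thmC}
Let $m,d,s\ge2$. There are a reduced variety $V$ of pure dimension $m+1$ and polynomials $F_1,\dots,F_m$ of degree $d$ without common zeros on $V$, such that
\[
c_\infty=1,\qquad \deg X\le\sum_{i=0}^{m-1}s^id^{m-i},\qquad \reg X\le c(m,s)\,d,
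\]
and every solution of \eqref{div} with $\Phi=1$ has $\max_j\deg(F_jQ_j)\ge s^{m-1}d^{m+1}$.
\end{thmC}

Letting $d\to\infty$, we see that the factor in front of $d^{c_\infty}\deg X$ in \eqref{aw} must sometimes be almost $s^{m-1}$, with $s$ arbitrary. Letting $s\to\infty$ instead, we see that $d^m\deg X$ is asymptotically attained even when $c_\infty=1$.

\begin{remark}
Our $\mu_0$ is not explicit, it depends on the embedding of $V$, and it is in general larger than the one in \cite{AW2}. In particular we do not recover the statements in \cite{AW2} for smooth $V$ with the exponent $\mu$. For Theorem~B this is unavoidable. Let $X$ be two skew lines in $\P^3$, let $F$ be affine and nonconstant on each line, and let $\Phi$ be affine, equal to $F$ on one line and to $0$ on the other. Then $e_1=0$ and $|\Phi|\le|F|$, but $\Phi/F$ is not constant.

Also, for a fixed $V$ with $c_\infty<\mu$ and large $d$, \eqref{aw} remains smaller than the bound in Theorem~A.
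\end{remark}

The proofs in \cite{Hi,EL,AW2} make the homogenization of $\Phi$ satisfy the Brian\c con-Skoda condition at infinity as well. This is where the factor comes from, and we proceed differently. In Section~\ref{rees} a variant of Jelonek's elimination argument gives an identity with the right power of the homogenizing variable, but with an arbitrarily high power of an auxiliary function $\psi$ in the denominator. In Section~\ref{denom} we use residue currents to reduce this power to a uniform one. This settles the case $\Phi=\Psi^C$. In Sections~\ref{normal} and~\ref{sheets} we show that any $\Phi$ satisfying \eqref{hyp} is a combination of such powers, after a finite base change that separates the sheets of $X$. The theorems are proved in Sections~\ref{proofs} and~\ref{counter}.

\section{Some preliminaries}\label{prel}

\subsection{Homogenization and integral closure}
Let $S$ be the homogeneous coordinate ring of $X$, with $X_\infty=\{z_0=0\}$, and let $\widetilde S$ be its normalization. Put $J=(f_1,\dots,f_m)\subset S$, and let $\phi$ be the homogenization of $\Phi$. Then \eqref{div} has a solution with excess at most $a$ if and only if $z_0^a\phi\in J$. We have $\reg X=\reg S+1$, so that
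\begin{equation}\label{regu}
H^i_\mm(S)_\ell=0\quad\text{for }\ell\ge\reg X-i.
\end{equation}

Let $B$ be a reduced finitely generated $\C$-algebra and $\aaa\subset B$ an ideal, and write $|\aaa|$ for the norm of a tuple of generators. Recall that $\phi$ lies in the integral closure $\overline{\aaa^k}$ if and only if $|\phi|\le c|\aaa|^k$ locally on the variety of $B$. Given a nonzerodivisor $z\in B$, we put
\[
\aaa^{\langle k\rangle}=B\cap\overline{\aaa^kB_z}.
\]
In $S$ and $\widetilde S$ we always take $z=z_0$. Thus \eqref{hyp} means that $\phi\in J^{\langle\mu+\mu_0\rangle}$. We will use the homogeneous ideal
\[
\qq=\qq(f)=(J\widetilde S)^{\langle1\rangle}\subset\widetilde S.
\]

We need two theorems of Huneke, \cite[Theorems~4.12 and~4.13]{Hu}. If $B$ is as above and $M'\subset M$ are finite $B$-modules, then there is a $C$ such that
\begin{equation}\label{huneke}
\overline{\aaa^{k+C}}\subset\aaa^k,\qquad \aaa^{k+C}M\cap M'\subset\aaa^kM'
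\end{equation}
for all ideals $\aaa$ and all $k\ge0$.

\subsection{Residue currents}\label{res}
Let $\I\subset\C[x_1,\dots,x_M]$ be a nonzero ideal. Choose a Hermitian locally free resolution $(\mathcal E_\bullet,\varphi)$ of the structure sheaf of the closure in $\P^M$ of the scheme of $\I$. By \cite{AW1}, there are $\mathcal E$-valued currents $U$ and $R$ such that
\[
(\varphi-\dbar)U=1-R,\qquad(\varphi-\dbar)R=0,
\]
and $hR=0$ for all local holomorphic $h$ in the sheaf generated by $\I$. Since $\P^M$ is compact, $R$ has finite order.

Let $\delta_f$ be the Koszul differential of a tuple $f$ of polynomials, and let $\nabla=\delta_f+\varphi-\dbar$ on the tensor product of the two complexes. If $\nabla v=\phi$ for a current $v$ and a polynomial $\phi$, then locally $\phi\in(f)+\I$ by the Dolbeault lemma, see \cite[Section~2]{AW2}. By faithful flatness this then holds in the polynomial ring.

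\subsection{The numbers $e_k$}
On $X_+$ we have $f=f^0f'$, where $f^0$ defines $W$ and $f'$ is a tuple of sections of $L$ without common zeros. Thus $H$ and $L$ are globally generated, and $e_k\ge0$.

\begin{lma}\label{numbers}
(i) If $m\le n$, then $L^n=0$ and $e_k=0$ for $k>m$. For every $m$,
\[
\sum_{k=1}^\mu d^{\mu-k}e_k+H^{n-\mu}\cdot L^\mu\le d^\mu\deg X.
\]
(ii) If $g=(g_1,\dots,g_j)$, $1\le j\le n$, is a tuple of general linear combinations of the $f_i$, then $e_k(g)=e_k$ for $k\le j$.
\end{lma}

\begin{proof}
The first claim holds since $L$ is a pullback from $\P^{m-1}$. The inequality follows by summing $e_k\le H^{n-k}L^{k-1}W=dH^{n-k+1}L^{k-1}-H^{n-k}L^k$ with the weights $d^{\mu-k}$.

For (ii), write $g=f^0g'$. The zero set $\Gamma$ of $g'$ is empty or of pure codimension $j$, and it meets $W$ and $\nu^{-1}X_\infty$ properly. Let $\rho\colon X_{++}\to X_+$ be the normalized blow-up of $(g')$, with exceptional divisor $W'$. By the projection formula we can compute $e_k(g)$ on $X_{++}$, where $g$ defines the divisor $\rho^*W+W'$ and $L$ is replaced by $L_g=\rho^*L-W'$.

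The fibers of $\rho$ have dimension less than $j$. Hence every component of $W'$ dominates a component of $\Gamma$, and so it does not lie over $X_\infty$. The part of $\rho^*W+W'$ at infinity therefore consists of the strict transforms $\widehat W_i$ of the $W_i$ at infinity, with the same multiplicities. For $k\le j$, the $(n-k)$-dimensional class $(L_g^{k-1}-\rho^*L^{k-1})\cdot\widehat W_i$ is supported over $\Gamma\cap W_i$, which has dimension less than $n-j$. So its $H$-degree is zero.
\end{proof}

\section{An identity on the Rees algebra}\label{rees}

Put
\begin{equation}\label{edef}
e=e(f)=e_1+\cdots+e_n+dL^n.
\end{equation}
For $\psi=1$ the next argument is a version of Jelonek's, \cite{Je}. The point is that the weight $\psi$ cancels the contribution from the zeros in $V$.

\begin{prop}\label{ident}
Let $A$ be a commutative $\C$-algebra and let $\psi\in\qq\otimes_\C A$. Then there are $E\ge1$ and $c_i\in J^i\otimes_\C A$ such that
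\[
z_0^e\psi^E=\sum_{i=1}^Ec_i\psi^{E-i}\quad\text{in }\widetilde S\otimes_\C A.
\]
\end{prop}

\begin{proof}
We may assume that $A=\C[t]$ and $\psi=\sum t_l\psi_l$ with $\psi_l\in\qq$. Both $J$ and $\qq$ vanish on the discarded components of $X$, so we may assume that there are none.

Let $\mathcal R=S[f_1T,\dots,f_mT]$, graded by $\deg T=1-d$. It is generated by the elements $z_i$ and $y_j=f_jT$ of degree one, and so it is the coordinate ring of a variety $\Y\subset\P^{N+m}$ of pure dimension $n+1$. Since $z_0$ is a nonzerodivisor, there are linear forms $G_i$ such that $\mathcal R$ is finite over the polynomial ring $P'=\C[z_0,G_1,\dots,G_{n+1}]$.

Let $K$ be the fraction field of $P'$. Then $\mathcal R\otimes_{P'}K$ is a product of fields and contains $\widetilde S[T]$. Let $\tau_1,\dots,\tau_E$ be its $K$-homomorphisms into an algebraic closure $\bar K$, and let $\ord$ be an extension to $\bar K$ of the $z_0$-adic valuation. We claim that
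\begin{equation}\label{poles}
\sum_{i=1}^E\max(0,-\ord\tau_iT)=e.
\end{equation}

Regard $T$ as a rational section of $\Ok(1-d)$ on a normal modification of $\Y$. The left hand side of \eqref{poles} is the coefficient of the hyperplane $\{z_0=0\}$ in the direct image to $\operatorname{Proj}P'$ of the polar divisor of $T$. It is therefore the degree of the part of this divisor that lies in $\{z_0=0\}$.

As modification we take the $\P^1$-bundle $p\colon\Y_+\to X_+$ whose fiber over $x$ is the line through $[\nu(x):0]$ and $[0:f'(x)]$. Let $\Sigma$ be the section given by the second point. The polar divisor of $T=y_j/f_j$ is $d\Sigma+p^*W$. Moreover, $\Sigma$ has degree $L^n$, and $p^{-1}W_j$ has degree $\sum_{k=1}^nH^{n-k}L^{k-1}W_j$. The components that lie in $\{z_0=0\}$ are $\Sigma$ and the $p^{-1}W_j$ with $Z_j\subset X_\infty$. This proves \eqref{poles}.

Now consider
\[
z_0^e\prod_{i=1}^E\big(s-\tau_i(\psi T)\big)=\sum_{i=0}^Ea_is^{E-i},\qquad a_i\in K[t],\quad a_0=z_0^e.
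\]
By the definition of $\qq$, each $\psi_lT$ is integral over $\mathcal R_{z_0}$. Hence the coefficients of the $a_i$ lie in $P'_{z_0}$. They are sums of products of $z_0^e$, elements $\tau_i\psi_l$, which are integral over $P'$, and elements $\tau_iT$ with distinct indices $i$. By \eqref{poles} they have nonnegative order, and so $a_i\in P'[t]\subset\bigoplus_jJ^j[t]T^j$.

By the Cayley-Hamilton theorem, $\sum a_i\psi^{E-i}T^{E-i}=0$ in $\widetilde S[t,T]$. Taking the coefficient of $T^E$ gives the proposition, where $-c_i$ is the coefficient of $T^i$ in $a_i$.
\end{proof}

\section{Division with denominators}\label{denom}

The number $E$ above grows with $d$. The next result replaces it by a constant. As in \cite{ASS,AW2}, the idea is that a solution of the Koszul equation with sufficiently many continuous derivatives is as good as a smooth one.

\begin{prop}\label{den}
Let $B$ be a finitely generated $\C$-algebra. There is a number $C$ with the following property. If $J\subset B$ is an ideal, $b,\psi\in B$, and
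\[
b\psi^E=\sum_{i=1}^Ec_i\psi^{E-i},\qquad c_i\in J^i,
\]
for some $E\ge1$, then $b\psi^C\in J$.
\end{prop}

\begin{proof}
Write $B=\C[x_1,\dots,x_M]/\I$ with $\I\ne0$. Let $U$ and $R$ be as in Section~\ref{res}, and let $\kappa$ be the order of $R$. We will show that $C=\kappa+2M+5$ works.

Lift $b$, $\psi$, and generators $f_j$ of $J$ to polynomials, and lift $c_i$ to $\sum_jf_jc_{ij}$ with $c_{ij}\in(f)^{i-1}$. Let $\epsilon_j$ be the basis of the Koszul complex and put
\[
\theta=\sum_{i,j}c_{ij}\psi^{-i}\epsilon_j.
\]
Then $\psi\theta$ is a polynomial in $x$ and $f/\psi$, and $h:=\delta_f\theta-b$ belongs to $\psi^{-E}\I$.

Where $f\ne0$, let $\sigma=\sum\bar f_j\epsilon_j/|f|^2$ and $u=\sum_{k=1}^{M+1}\sigma\wedge(\dbar\sigma)^{k-1}$, so that $(\delta_f-\dbar)u=1$. Let $\chi$ be a smooth function of $|f|^2/|\psi|^2$ that is $1$ for $|f|\le|\psi|$ and $0$ for $|f|\ge2|\psi|$, and put $r^2=|f|^2+|\psi|^2$. The form
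\[
v=\chi\theta+(1-\chi)bu-\dbar\chi\wedge u\wedge\theta
\]
is smooth where $r>0$, and there
\begin{equation}\label{nablav}
(\delta_f-\dbar)v=b+h(\chi-\dbar\chi\wedge u).
\end{equation}
The last term annihilates $R$, since $h$ is holomorphic and lies in the sheaf of $\I$ near the support of $\chi$.

On the support of $\chi$ we have $|f/\psi|\le2$ and $|\psi|\sim r$, and on the support of $1-\chi$ we have $|f|\sim r$. Hence the derivatives of order $l$ of $v$ are locally $O(r^{-2M-3-l})$. Only the implied constants depend on $E$ and on $f$.

Let $\chi_\varepsilon$ be a smooth function of $r/\varepsilon$ that vanishes for $r\le\varepsilon$ and is $1$ for $r\ge2\varepsilon$. By \eqref{nablav},
\[
\nabla(\chi_\varepsilon\psi^Cv\wedge R)=\big(\chi_\varepsilon\psi^Cb-\psi^C\dbar\chi_\varepsilon\wedge v\big)\wedge R.
\]
By the choice of $C$, as $\varepsilon\to0$ the form $\chi_\varepsilon\psi^Cv$ converges locally in the $\mathcal C^\kappa$-norm to a form $v'$, and the bracket on the right converges in the same norm to $\psi^Cb$. Thus $\nabla(v'\wedge R)=\psi^CbR$, and so $\nabla(v'\wedge R+\psi^CbU)=\psi^Cb$. By Section~\ref{res}, $\psi^Cb\in(f)+\I$.
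\end{proof}

\section{Saturated powers on a normal variety}\label{normal}

In this section $Y\subset\C^M$ is a normal irreducible variety of dimension $p<M$ that contains $0$.

\begin{prop}\label{sat}
There is a number $C$, depending only on $Y$, such that for all nonzero $z\in\C[Y]$, all ideals $J\subset\C[Y]$ and all $k\ge1$, every $\phi\in J^{\langle Ck\rangle}$ satisfies $|\phi|\le c|J^{\langle1\rangle}|^k$ near $0$ for some $c$.
\end{prop}

For smooth $Y$ this follows by the method of Ein, Lazarsfeld and Smith, \cite{ELS}. We reduce to that case by taking norms under linear projections, in the spirit of the Chow equations in \cite{Ko2}. This requires a uniform inequality of Izumi type; see \cite{Po} for related algebraic results.

Call a linear map $\pi\colon\C^M\to\C^p$ \emph{admissible} if its restriction to $Y$ is finite. Fix an admissible $\pi_0$ of norm at most $1$, and let $q$ be its degree on $Y$. Fix a nonzero polynomial $\Delta$ on $\C^p$, with $\Delta(0)=0$, such that $\pi_0$ is an unramified covering over $\{\Delta\ne0\}$. We write $\Delta$ for $\Delta\circ\pi_0$ as well.

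Each coordinate on $Y$ satisfies a monic equation of degree $q$ over $\C^p$, whose roots are H\"older continuous with exponent $1/q$. It follows that
\begin{equation}\label{diam}
\operatorname{diam}Y'\le c_0\eta^{1/q}
\end{equation}
whenever $Y'\subset Y$ is connected and $\pi_0(Y')$ lies in a ball of radius $\eta$ contained in $\{|w|\le4\}$.

\begin{lma}\label{path}
For each integer $\alpha>0$ there are $\beta,\gamma>0$ such that the following holds for small $\delta$. Any $y,y'\in Y$ with $|y|\le2$, $|y-y'|\le\delta$ and $|\Delta(y)|,|\Delta(y')|\ge\delta^\alpha$ can be joined by a path in
\[
\{\zeta\in Y;\ |\zeta-y|<\delta^\beta,\ |\Delta(\zeta)|>\delta^\gamma\}.
\]
\end{lma}

\begin{proof}
By Hardt's triviality theorem, \cite[Theorem~9.3.2]{BCR}, it is a semialgebraic condition that two points lie in the same connected component of a member of a semialgebraic family. Let $r(\delta)$ be the infimum of the $r$ such that all $y,y'\in Y$ with $|y|\le2$ and $|y-y'|\le\delta$ lie in the same component of $Y\cap B(y,r)$. This function is semialgebraic, and it tends to $0$ with $\delta$ by local connectedness and compactness. Hence $r(\delta)<\delta^\beta$ for small $\delta$ and some rational $\beta>0$.

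Since $Y$ is normal, a connected open subset stays connected when $\{\Delta=0\}$ is removed. So each pair $y,y'$ in the lemma can be joined by a path in $Y\cap B(y,\delta^\beta)$ on which $|\Delta|>\varepsilon$ for some $\varepsilon>0$. The same $\varepsilon$ works for nearby pairs, and for fixed $\delta$ the pairs form a compact set. Thus the supremum of the $\varepsilon\le1$ that work for all pairs is a positive semialgebraic function of $\delta$. It therefore exceeds some $\delta^\gamma$ for small $\delta$.
\end{proof}

\begin{lma}\label{harnack}
There is a number $C\ge1$, depending only on $Y$, with the following property. Let $0\ne\phi\in\C[Y]$, $\Sigma=Y\cap\{\phi\Delta=0\}$, and $c_1,c_2>0$. Then there is a $c>0$ such that
\[
|\phi(y)|\ge c|\phi(x)|^C
\]
for all distinct $x,y\in Y$ with $|x|\le1$, $|y|\le c_2$ and $\dist(y,\Sigma)\ge c_1|x-y|$.
\end{lma}

\begin{proof}
We may assume that $|\phi|<1$ over $\{|w|\le4\}$. By compactness it is enough to consider the case when $\delta:=2|x-y|$ is small. Here ``small'' may depend on $\phi$ and $c_1$, but the exponents below do not. Then $\dist(y,\Sigma)\ge\delta^2$, and by the \L ojasiewicz inequality $|\Delta(y)|\ge\delta^\alpha$ for some $\alpha$.

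We first move $x$ away from $\{\Delta=0\}$. Fix a direction in $\C^p$ in which $\Delta$ is monic up to a constant, and let $\eta=\delta^{2q}$. In the line through $\pi_0(x)$ with this direction there is a closed disc centered at $\pi_0(x)$, with radius between $\eta/2$ and $\eta$, on whose boundary $|\Delta|\ge\mathrm{const}\cdot\eta^{\deg\Delta}$. Apply the maximum principle and \eqref{diam} to the connected component through $x$ of the preimage of this disc. After increasing $\alpha$, we get a point $y'$ with
\[
|y'-x|\le\delta/2,\qquad|\Delta(y')|\ge\delta^\alpha,\qquad|\phi(y')|\ge|\phi(x)|.
\]

Join $y$ to $y'$ by a path as in Lemma~\ref{path}, and let $\rho=\delta^\lambda$ with a fixed $\lambda>\max(\beta,\gamma,2q)$. If $w$ lies on the image of the path, then $\Delta\ne0$ on $B(w,3\rho)$, so there are $q$ disjoint sheets over this ball. For $\zeta\in\pi_0^{-1}(w)$ let $\phi_\zeta$ be the function on $B(w,3\rho)$ given by $\phi$ on the sheet through $\zeta$. Let $u(\zeta)>0$ be the mean value of $-\log|\phi_\zeta|$ over $B(w,\rho)$. Then $u$ is continuous along the path.

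Let $u_1(w)\le\dots\le u_q(w)$ be the values of $u$ on $\pi_0^{-1}(w)$. For $1\le j\le q$ put
\[
v_j(w)=\max_{|I|=j}\sum_{\zeta\in I}\log|\phi(\zeta)|,\qquad I\subset\pi_0^{-1}(w).
\]
This defines a plurisubharmonic function on $\C^p$ that is negative on $\{|w|\le4\}$.

If $v\le0$ is subharmonic on $B(w,3\rho)$ and has mean value $-a$ on $B(w,\rho)$, then the sub-mean value inequality on balls of radius $2\rho$ gives $4^{-p}a\le-\sup_{B(w,\rho)}v\le a$. Applying this to the functions $\sum_{\zeta\in I}\log|\phi_\zeta|$ and minimizing over $I$, we get
\begin{equation}\label{sorted}
4^{-p}u_j(w)\le-\sup_{B(w,\rho)}v_j\le q\,u_j(w).
\end{equation}

If $w,w'$ lie on the image of the path, then $B(w',\rho)\subset B(w,\delta^{\beta/2})$. Since $\sup_{B(w,r)}v_j$ is convex in $\log r$ and nonpositive for $r=1$,
\[
\sup_{B(w',\rho)}v_j\le\sup_{B(w,\delta^{\beta/2})}v_j\le\frac{\beta}{2\lambda}\sup_{B(w,\rho)}v_j.
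\]
Together with \eqref{sorted} this gives $u_j(w)\le\Lambda u_j(w')$, where $\Lambda=2\cdot4^pq\lambda/\beta$.

Along the path, $\log u$ therefore takes its values in a union of $q$ intervals of length $2\log\Lambda$. Since it is continuous, $u(y)\le\Lambda^{2q}u(y')$.

By \eqref{diam}, the sheet through $y$ over $B(\pi_0(y),\rho)$ has diameter less than $\delta^2$. So $\phi_y$ has no zeros on this ball, and $u(y)=-\log|\phi(y)|$. On the other hand, $u(y')\le-\log|\phi(y')|\le-\log|\phi(x)|$. The lemma follows with $C=\Lambda^{2q}$.
\end{proof}

For an admissible $\pi$, let $N_\pi\phi$ be the norm of $\phi$ with respect to $\pi$. It is a polynomial on $\C^p$, and we use the same symbol for its pullback to $Y$.

\begin{lma}\label{norms}
There is a number $C_1$, depending only on $Y$, such that for each nonzero $\phi\in\C[Y]$ there are a finite set $\Pi$ of admissible maps and a constant $c$ with
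\[
|\phi|^{C_1}\le c\max_{\pi\in\Pi}|N_\pi\phi|\quad\text{on }Y\cap\{|x|\le1\}.
\]
\end{lma}

\begin{proof}
Let $\Sigma$ be as in Lemma~\ref{harnack}. For each $x$, the directions $[\zeta-x]\in\P^{M-1}$, $\zeta\in\Sigma\setminus\{x\}$, lie in the support of an effective $(p-1)$-cycle of degree at most $\deg\Sigma$. A general $\pi$ is admissible, and $\P(\ker\pi)$ is disjoint from the support of a given such cycle. It then has distance bounded from below to the supports of all nearby cycles.

The Chow variety is compact. Hence there are a finite set $\Pi$ and a number $c'>0$ such that for each $x$ some $\pi\in\Pi$ satisfies
\[
|\pi(\zeta-x)|\ge c'|\zeta-x|,\qquad\zeta\in\Sigma.
\]
If $\pi(y)=\pi(x)$ and $\zeta\in\Sigma$, then
\[
\|\pi\|\,|\zeta-y|\ge|\pi(\zeta-x)|\ge c'\big(|x-y|-|\zeta-y|\big).
\]
So $\dist(y,\Sigma)\ge c_1|x-y|$, with $c_1>0$ independent of $x$.

Now $N_\pi\phi(x)$ is the product of the values of $\phi$ at these points $y$, counted with multiplicities. There are at most $\deg Y$ factors, and the points $y$ stay in a bounded set. It remains to apply Lemma~\ref{harnack} to the factors with $y\ne x$.
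\end{proof}

\begin{proof}[Proof of Proposition~\ref{sat}]
Fix a resolution of singularities $\widetilde Y\to Y$. For admissible $\pi$, let $\omega_\pi\ne0$ be the pullback to $\widetilde Y$ of $dw_1\wedge\dots\wedge dw_p$. These forms lie in a finite-dimensional space. By Noetherianity their orders of vanishing at points of $\widetilde Y$ are therefore bounded by some $\kappa$. Put $C_2=p+\kappa+1$.

Let $0\ne\phi\in J^{\langle C_2l\rangle}$ and let $\pi$ be admissible. Let $\J_\pi\subset\C[w]$ be the multiplier ideal of polynomials $\psi$ such that $|\psi|^2|N_\pi\phi|^{-2/l}$ is locally integrable. By subadditivity, \cite{DEL}, we have $N_\pi\phi\in\J_\pi^l$. We claim that $\pi^*\J_\pi\subset J^{\langle1\rangle}$.

Take $\psi\in\J_\pi$. We work in coordinates near a point of $\widetilde Y$ where $J$ vanishes and $z\ne0$, and we identify $\omega_\pi$ with its coefficient. Since $\phi$ divides $N_\pi\phi$ in $\C[Y]$, we have $|N_\pi\phi|\le c|J|^{C_2l}$. Hence $|\psi\omega_\pi|^2|J|^{-2C_2}$ is integrable there.

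Let $y$ be a nearby point with $\rho:=|J|(y)>0$. Then $|J|\le c\rho$ on $B(y,2\rho)$, and the sub-mean value inequality gives $|\psi\omega_\pi|\le c\rho^{C_2-p}$ on $B(y,\rho)$. By the Weierstrass preparation theorem, some complex line through $y$ contains a circle centered at $y$, of radius less than $\rho$, on which $|\omega_\pi|\ge\rho^\kappa/c$. By the maximum principle, $|\psi(y)|\le c\rho^{C_2-p-\kappa}=c|J|(y)$. Since $\widetilde Y\to Y$ is proper, the claim follows.

Thus $N_\pi\phi\in(J^{\langle1\rangle})^l$ for all admissible $\pi$. By Lemma~\ref{norms}, $|\phi|^{C_1}\le c|J^{\langle1\rangle}|^l$ near $0$. Taking $C_1$ to be an integer and $l=C_1k$, we get the proposition with $C=C_1C_2$.
\end{proof}

\section{Separation of the sheets}\label{sheets}

We return to the ring $S$. Since it need not be normal, $\phi$ may be small on one local branch and not on another, and Proposition~\ref{sat} only applies to one branch at a time.

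Fix a linear Noether normalization $P\subset S$, and let $D=\deg X$. Let $\sigma_1,\dots,\sigma_D$ be the $P$-algebra homomorphisms of $\widetilde S$ into an algebraic closure of the fraction field of $P$. Let $A$ be the domain generated by their images; it is finite over $P$. Let $B\subset A^D$ be the image of
\[
S\otimes_PA\to A^D,\qquad s\otimes a\mapsto(\sigma_i(s)a)_i.
\]
For $I\subset\{1,\dots,D\}$, let $B_I$ be the image of $B$ in $A^I$. Let $B^I\subset B$ be the ideal of elements whose entries outside $I$ vanish; it is a $B_I$-module. None of these objects depends on $f$.

\begin{lma}\label{split}
The map $S\to B$ has an $S$-linear left inverse.
\end{lma}

\begin{proof}
The normalized trace $A\to P$ induces a left inverse of $S\to S\otimes_PA$. It vanishes on the kernel of $S\otimes_PA\to B$, since this kernel is a torsion module over $P$ and $S$ is torsion free.
\end{proof}

Put $\bb_i=\sigma_i(\qq)A$ and $\bb_I=\bb_I(f)=\prod_{i\in I}\bb_i$. Recall that $e$ is defined in \eqref{edef}.

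\begin{lma}\label{power}
There is a number $C$, depending only on $S$, such that $z_0^e\bb_I^C\subset JB_I$ for all $f$ and all nonempty $I$.
\end{lma}

\begin{proof}
Consider the homomorphism $\widetilde S\otimes_\C A\to A^I$ given by the $\sigma_i$. We claim that for each $b\in\bb_I$, the element $(b,\dots,b)$ is the image of some $\psi\in\qq\otimes_\C A$. By $A$-linearity it is enough to consider $b=\prod_{i\in I}\sigma_i(\psi_i)$ with $\psi_i\in\qq$, and then we can take
\[
\psi=1\otimes b-\prod_{i\in I}\big(1\otimes\sigma_i(\psi_i)-\psi_i\otimes1\big).
\]
Proposition~\ref{ident} now gives an identity $z_0^eb^E=\sum c_ib^{E-i}$ in $B_I$ with $c_i\in J^iB_I$. By Proposition~\ref{den}, applied to the finitely many rings $B_I$, we have $z_0^eb^C\in JB_I$. In characteristic zero the powers $b^C$ generate $\bb_I^C$.
\end{proof}

\begin{lma}\label{decomp}
For each $\ell$ there is a $k$, depending only on $S$ and $\ell$, such that for all $f$ and all homogeneous $\phi\in J^{\langle k\rangle}$,
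\[
\phi\in\sum_I\bb_I^\ell B^I\quad\text{in }B.
\]
\end{lma}

\begin{proof}
In this proof $\lambda$ denotes an integer, changing from line to line, that depends only on $S$ and $k$ and tends to infinity with $k$. For $\xi$ in $A$ or $A^D$ and an ideal $\aaa\subset A$, we write $\xi\prec\aaa$ if all entries of $\xi$ lie in $\aaa^\lambda$. Let $p_I\colon A^D\to A^D$ replace the entries in $I$ by $0$. From \eqref{huneke} we get two rules.
\begin{itemize}
\item[(a)] If $\xi\prec\aaa$ and $\xi\prec\aaa'$, then $\xi\prec\aaa\aaa'$. Indeed, the squares of the entries lie in $(\aaa\aaa')^\lambda$.
\item[(b)] If $\xi\prec\aaa$ and $\xi$ lies in $M$, one of the modules $B$, $B^I$, $p_IB$, then $\xi\in\aaa^\lambda M$.
\end{itemize}

The ring $\widetilde S$ is a product of positively graded normal domains. Apply Proposition~\ref{sat} at the vertex of each of them. Since $\overline{\qq^\lambda}$ is homogeneous, membership in it can be tested at the vertices, and so $\phi\in\overline{\qq^\lambda}$. By \eqref{huneke} it follows that $\sigma_i(\phi)\prec\bb_i$ for each $i$.

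List the subsets $I_1=\emptyset,I_2,\dots,I_{2^D}$ in order of nondecreasing cardinality, and put $\aaa_s=\sum_{t\ge s}\bb_{I_t}$. Then $\aaa_1=A$, $\aaa_{2^D+1}=0$, and $\bb_i\aaa_s\subset\aaa_{s+1}$ if $i\notin I_s$. By induction on $s$ we find $\xi^s\in B$ such that
\[
\phi-\xi^s\in\sum_I\bb_I^\lambda B^I,\qquad\xi^s\prec\aaa_s,\qquad\xi^s_i\prec\bb_i\ \text{ for all }i.
\]
We start with $\xi^1=\phi$, and the case $s=2^D+1$ proves the lemma.

Assume that $\xi^s$ is given, and let $I=I_s$. By (a), $p_I\xi^s\prec\aaa_{s+1}$. By (b), and since $\aaa_s=\bb_I+\aaa_{s+1}$, we can write
\[
\xi^s=\eta+\eta',\qquad\eta\in\bb_I^\lambda B,\quad\eta'\in\aaa_{s+1}^\lambda B.
\]
Then $p_I\eta=p_I\xi^s-p_I\eta'\prec\aaa_{s+1}$, so $p_I\eta\prec\bb_I\aaa_{s+1}$ by (a). By (b) there is an $\eta''\in(\bb_I\aaa_{s+1})^\lambda B$ with $p_I\eta''=p_I\eta$. Now $\eta-\eta''\in B^I$ and $\eta-\eta''\prec\bb_I$, so $\eta-\eta''\in\bb_I^\lambda B^I$ by (b).

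Put $\xi^{s+1}=\xi^s-(\eta-\eta'')=\eta'+\eta''$. Then $\xi^{s+1}\prec\aaa_{s+1}$. Moreover $\xi^{s+1}_i\prec\bb_i$, because $\eta-\eta''$ vanishes outside $I$ and $\bb_I\subset\bb_i$ for $i\in I$.
\end{proof}

\section{Proofs of Theorems A and B}\label{proofs}

Let $C$ be the number in Lemma~\ref{power}, and let $\mu_0$ be the number $k$ that Lemma~\ref{decomp} gives for $\ell=(n+1)C$. It depends only on $S$. If \eqref{hyp} holds, then $\phi\in J^{\langle\mu_0\rangle}$, and so
\begin{equation}\label{dec}
\phi\in\sum_{I\ne\emptyset}\bb_I^{(n+1)C}B^I.
\end{equation}
Since $B^I$ is a $B_I$-module, Lemma~\ref{power} gives $z_0^e\phi\in JB$. By Lemma~\ref{split},
\begin{equation}\label{main}
z_0^e\phi\in J.
\end{equation}

\begin{proof}[Proof of Theorem B]
If $m\le n$, then $e=e_1+\cdots+e_m$ by Lemma~\ref{numbers}, so part (i) is \eqref{main}.

For $m>n$ the term $dL^n$ in $e$ is too large. It comes from the vertex of the cone over $X$, so we first work away from the vertex and then use local cohomology, as in \cite{Ko1}. Put $s_j=e_1+\cdots+e_j$ for $0\le j\le n$. We claim that
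\begin{equation}\label{local}
z_0^{s_j}\bb_I^C\subset J(B_I)_\pp\quad\text{for all primes }\pp\subset P\text{ of height at most }j.
\end{equation}
We may assume that $\pp$ has height $j$. If $j=0$, then either $f$ vanishes identically on one of the sheets in $I$, so that $\bb_I=0$, or $J(B_I)_\pp$ is the unit ideal.

If $j\ge1$, then the semilocal ring $S_\pp$ has dimension $j$. So a tuple $g$ of $j$ general linear combinations of the $f_i$ generates a reduction of $JS_\pp$, see \cite[Chapter~8]{SH}. Hence $hJ\subset\overline{(g)}$ for some $h\in P\setminus\pp$. It follows that $h\qq(f)\subset\qq(g)$ and $h^{|I|}\bb_I(f)\subset\bb_I(g)$. By Lemma~\ref{numbers}, $e(g)=s_j$. Thus \eqref{local} follows from Lemma~\ref{power} applied to $g$.

Let $\mm$ be the graded maximal ideal of $P$, and let $\Omega$ be the punctured spectrum of $P_\mm$; it has dimension $n$. For a finite $S$-module $M$, let $K(M)$ be the Koszul complex of $f$ on $M$, placed in degrees $\le0$. We also regard it as a complex of sheaves on $\Omega$. Let $\mathcal H_i$ be the $i$th homology sheaf of $K(B^I)$, which is annihilated by $JB_I$.

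If $b\in z_0^{s_j}\bb_I^C$, then by \eqref{local} the support of $b\mathcal H_{n-j}$ has dimension less than $n-j$. Hence $b$ annihilates $H^{n-j}(\Omega,\mathcal H_{n-j})$. The hypercohomology $\Hy^0(\Omega,K(B^I))$ has a filtration by subquotients of these modules, $0\le j\le n$. It is therefore annihilated by $z_0^a\bb_I^{(n+1)C}$ whenever
\[
a\ge s_0+\cdots+s_n=\sum_{k=1}^n(n+1-k)e_k.
\]
For such $a$, \eqref{dec} shows that $z_0^a\phi$ maps to zero in $\Hy^0(\Omega,K(B))$. By Lemma~\ref{split} it maps to zero in $\Hy^0(\Omega,K(S))$.

Consequently the class of $z_0^a\phi$ in $S/J$ lies in the image of the graded module $\Hy^0_\mm(K(S))$. This module has a filtration by subquotients of direct sums of $H^i_\mm(S)(-id)$, $0\le i\le n+1$. By \eqref{regu} it vanishes in degrees at least $(d-1)(n+1)+\reg X$. So $z_0^a\phi\in J$ as soon as $a+\deg\Phi$ is also at least this number. This proves part (ii).
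\end{proof}

\begin{proof}[Proof of Theorem A]
Part (i) follows from Theorem~B and Lemma~\ref{numbers}. So does part (ii) for $d\ge2$, since then $n+1-k\le d^{n-k}$. If $m>n$ and $d=1$, then $e\le\deg X$ by Lemma~\ref{numbers}, and we use \eqref{main}.
\end{proof}

\section{Proof of Theorem C}\label{counter}

Consider the morphism
\[
\omega\colon\P^{m-1}\to\P^m,\qquad\omega(t)=\big(t_1^s,\dots,t_m^s,(t_1+\cdots+t_m)^s\big).
\]
It is generically injective. Its image is therefore a hypersurface $\{\Gamma(u)=0\}$ of degree $s^{m-1}$, and it does not contain $[0:\dots:0:1]$. Let $\pp\subset\C[u_1,\dots,u_{m+1},t_1,\dots,t_m]$ be the prime ideal of the closure of the set of points $(\lambda\omega(t),t)$, $\lambda\in\C$. It has height $m$ and is homogeneous in $u$ and in $t$ separately. Hence
\begin{equation}\label{gamma}
\Gamma\in\pp\subset(t_1,\dots,t_m,\Gamma).
\end{equation}

In $\mathcal P=\C[z_0,\dots,z_m,w,t_1,\dots,t_m]$ consider the forms
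\[
h_j=z_jw^{d-1}-z_{j-1}^d\quad(1\le j\le m),\qquad h_{m+1}=z_m^d.
\]
Their common zero set is the linear space $Z=\{z_0=\dots=z_m=0\}$. So $(h,t)$ is a regular sequence, and the substitution $u=h$ makes $\mathcal P$ a free module over $\C[u,t]$. Let $X\subset\P^{2m+1}$ be defined by $\pp\mathcal P$, let $V=X\setminus\{z_0=0\}$, and let $F_j$ be the dehomogenizations of $h_1,\dots,h_m$.

\smallskip\noindent\emph{The variety.}
By flatness, the associated primes of $\mathcal P/\pp\mathcal P$ are those of the fiber over $\pp$. This fiber is given over the residue field $\kappa$ of $\pp$ by the equations $h_j=u_j$, where all $u_j\ne0$. Its ring is a finite free $\kappa[w]$-module, it is unramified over $w=0$, and $z_0\ne0$ there. So it is reduced, and $z_0$ is a nonzerodivisor. Hence $X$ is reduced of pure dimension $m+1$, and it is the closure of $V$. Moreover, no component of $X$ lies in $\{t=0\}$.

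A bigraded free resolution of $\C[u,t]/\pp$ pulls back to a graded free resolution of $\mathcal P/\pp\mathcal P$, and bidegree $(a,b)$ becomes degree $da+b$. Thus $\reg X\le c(m,s)d$.

\smallskip\noindent\emph{The degree.}
Blow up $\P^{2m+1}$ along $\{t=0\}$, and let $H$ and $\xi$ be the pullbacks of the hyperplane classes on $\P^{2m+1}$ and $\P^{m-1}$. Let $\mathcal Q$ be the cokernel of $\omega\colon\Ok(-s\xi)\to\Ok^{m+1}$. Then $h$ defines a section of $\mathcal Q(dH)$ that vanishes on the strict transform of $X$. Its zero set has codimension $m$, since on each fiber over $\P^{m-1}$ it is cut out by $m$ independent linear combinations of the $h_j$. Since $c_i(\mathcal Q)=s^i\xi^i$ and $\xi^m=0$, we get
\[
\deg X\le H^{m+1}\cdot c_m(\mathcal Q(dH))=\sum_{i=0}^{m-1}s^id^{m-i}.
\]

\smallskip\noindent\emph{The distinguished varieties.}
If $h_1=\dots=h_m=0$ at a point of $X$, then $h_{m+1}=0$ there by \eqref{gamma}. So the zero set of $\J_f$ is $Z$, which has codimension one in $X$ and lies in $X_\infty$. Where $t_i\ne0$ we have $h_j=(t_j/t_i)^sh_i$ on $X$ for $j\le m$, so $\J_f$ is principal outside $\{t=0\}$. The only other possible distinguished variety is thus the point $Z\cap\{t=0\}$. It has codimension $m+1$, whereas distinguished varieties have codimension at most $m$, because the fibers of $\nu$ have dimension less than $m$. Hence $c_\infty=1$.

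\smallskip\noindent\emph{The lower bound.}
Assume that \eqref{div} with $\Phi=1$ has a solution with $\deg(F_jQ_j)\le a$. By \eqref{gamma},
\[
z_0^a\in\big(h_1,\dots,h_m,\,t_1,\dots,t_m,\,h_{m+1}^{s^{m-1}}\big)\mathcal P.
\]
Substitute $t=0$, $w=1$ and $z_j=z_0^{d^j}$. Then $h_1,\dots,h_m$ vanish and $h_{m+1}=z_0^{d^{m+1}}$. It follows that $a\ge s^{m-1}d^{m+1}$. \qed

\end{document}
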